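\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\alph*),nosep}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dyn}{\mathscr{D}}
\newcommand{\Bor}{\mathscr{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
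\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A dimension-theoretic view of the Dynkin system\\ generated by the balls of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
\noindent\textbf{Abstract.}
Can every Borel subset of a separable Banach space be built from balls using only complements and countable disjoint unions?
This is known to be possible in finite dimension and impossible in infinite-dimensional Hilbert space.
We prove that, in infinite dimension, it is impossible for every norm that is uniformly rotund and uniformly smooth in each direction.
It is therefore impossible in $\ell^p$ and $L^p$ for $1<p<\infty$, whereas it is possible in $\ell^1$, $c_0$ and $C(K)$.
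We also settle the isomorphic form of the problem: on every infinite-dimensional separable Banach space, the equivalent norms for which it is possible form a dense and meagre set.
The negative results follow from a structure theorem, according to which every set that can be built is, up to a countable-dimensional set, a union of cells cut out by non-crossing spheres and hyperplanes.

\smallskip\noindent\textbf{Keywords.}
Banach spaces $\bullet$ Borel sets $\bullet$ countable-dimensional sets $\bullet$ Dynkin systems $\bullet$ renorming

\smallskip\noindent\textbf{2020 MSC.}
28A05 $\bullet$ 28C15 $\bullet$ 46B03 $\bullet$ 46B20 $\bullet$ 54F45
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that two finite Borel measures on a separable Banach space $X$ agree on all balls.
The family of sets on which they agree is closed under complements and countable disjoint unions.
It therefore contains the smallest family $\Dyn(X)$ that has these closure properties and contains the balls, the \emph{Dynkin system generated by the balls}.
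This leads to the problem of deciding for which spaces
\begin{equation}
\label{eq:problem}
\Dyn(X)=\Bor(X),
\end{equation}
where $\Bor(X)$ is the Borel $\sigma$-algebra.
The intersection of two balls is seldom a ball, so Dynkin's lemma does not answer the question.

Equality \eqref{eq:problem} holds in finite dimension \citep{JacksonMauldin,Zeleny} and fails in infinite-dimensional Hilbert space \citep{KeletiPreiss}.
\citet{Riss} showed that a space with a basis can be renormed so that it holds.
To our knowledge, Hilbert space is the only space in which failure has been established.
In particular, it has not been known whether \eqref{eq:problem} holds in $\ell^p$ or $L^p$ for $1<p<\infty$, $p\neq2$, or whether an arbitrary separable space has equivalent norms of either kind.

This article answers these questions.
We show that \eqref{eq:problem} fails in infinite dimension whenever the norm is uniformly rotund and uniformly smooth in each direction, and that among the spaces $\ell^p$, $1\le p<\infty$, it holds precisely for $p=1$.
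We also show that every equivalent norm on an infinite-dimensional separable space can be approximated by norms for which \eqref{eq:problem} holds, although it fails for the generic norm.
We do not characterise all the norms that satisfy \eqref{eq:problem}, and the space $L^1[0,1]$ remains undecided.

The idea is that the spheres used to build two disjoint sets should not cross.
This is false in finite dimension, where small balls allow one to build any shape.
In infinite dimension, the points that lie in arbitrarily small members of a non-crossing family of balls form a zero-dimensional set, and countably many such sets are negligible.
What survives the removal of disjoint balls is, by contrast, large enough to separate a Hilbert cube.
A fixed-point argument then forces two such remnants to meet whenever their boundary spheres cross.

\paragraph{Outline of the paper.}
Section~\ref{sec:notation} fixes notation and recalls two facts from dimension theory, and Section~\ref{sec:related} discusses earlier work.

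Section~\ref{sec:laminations} introduces non-crossing families of spheres and hyperplanes and describes the cells into which they divide the space (Proposition~\ref{prop:cells}).

Section~\ref{sec:negative} shows that cells with crossing boundaries have a large intersection (Theorem~\ref{thm:crossing}).
From this we deduce the structure theorem for $\Dyn(X)$ (Theorem~\ref{thm:structure}) and exhibit Borel sets outside $\Dyn(X)$ (Corollary~\ref{cor:failure}).

Section~\ref{sec:positive} treats the spaces $c_0$, $C(K)$ and $\ell^1$ (Proposition~\ref{prop:classical}) and solves the isomorphic problem (Theorem~\ref{thm:renorming}).

Section~\ref{sec:closing} lists what remains open.
The computations with norms are collected in Appendix~\ref{sec:technical}.

\section{Problem setting and notation}
\label{sec:notation}

\subsection{Spaces of interest}

In the sequel $X$ is a real, separable, infinite-dimensional Banach space.
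We write $B(c,r)$ for the open ball with centre $c$ and radius $r>0$, and recall that
\begin{equation}
\label{eq:nested}
B(c',r')\subseteq B(c,r)\iff\norm{c'-c}\le r-r'.
\end{equation}

\begin{definition}[Directionally uniform norms]
\label{def:uniform}
The norm of $X$ is \emph{directionally uniform} if it has both of the following properties.
\begin{itemize}[nosep]
\item[(R)] For every $v\neq0$ there is $\theta(v)<1$ such that $\norm{u+v}\le1$ and $\norm{u-v}\le1$ together imply $\norm{u}\le\theta(v)$.
\item[(S)] For every $v\in X$,
\[
\sup_{\norm{u}=1}\bigl(\norm{u+tv}+\norm{u-tv}-2\bigr)=o(t)\quad\text{as }t\searrow0.
\]
\end{itemize}
\end{definition}

These are the usual notions of uniform rotundity in every direction and of uniform G\^ateaux smoothness \citep[Chapter~II]{DGZ}.
Property (R) implies strict convexity.
A norm that is uniformly convex and uniformly smooth is directionally uniform, and this covers $\ell^p$ and $L^p[0,1]$ for $1<p<\infty$ as well as their subspaces.

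\subsection{Dynkin systems}

A \emph{Dynkin system} on $X$ is a family of subsets that contains $X$ and is closed under complements and countable disjoint unions.
Such a family is also closed under limits of monotone sequences, so open and closed balls generate the same Dynkin system $\Dyn(X)$.
A \emph{$\pi$-system} is a family closed under finite intersections.
\emph{Dynkin's lemma} states that a Dynkin system containing a $\pi$-system contains the $\sigma$-algebra that the $\pi$-system generates.

\subsection{Dimension-theoretic concepts}

A subset of $X$ is \emph{zero-dimensional} if its topology has a base of relatively clopen sets.
Every countable set is zero-dimensional.
A set is \emph{countable-dimensional} if it is a countable union of zero-dimensional sets.
Subsets and countable unions of countable-dimensional sets are again countable-dimensional.

By a \emph{Hilbert cube} we mean a homeomorphic copy $Q$ of $[-1,1]^{\N}$.
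Its \emph{faces} $F_i^{-}$ and $F_i^{+}$ are the sets on which the $i$th coordinate equals $-1$ and $+1$ respectively.
A continuous function $g\colon Q\to\R$ is \emph{$i$-separating} if $g<0$ on $F_i^-$ and $g>0$ on $F_i^+$.

\begin{theorem}[Separation in a Hilbert cube]
\label{thm:cube}
Let $Q$ be a Hilbert cube.
\begin{enumerate}
\item\label{it:avoid}
For every $i$ and every zero-dimensional $N\subseteq Q$, there is an $i$-separating function with no zero in $N$.
\item\label{it:miranda}
If $g_i$ is $i$-separating for each $i\in\N$, then the functions $g_i$ have a common zero.
\end{enumerate}
\end{theorem}

Both statements are classical.
By the separation theorem for zero-dimensional sets \citep[Theorem~1.2.11]{Engelking}, there are disjoint open sets $O^\pm\supseteq F_i^\pm$ whose union contains $N$.
The function $\dist(\cdot,Q\setminus O^+)-\dist(\cdot,Q\setminus O^-)$ then satisfies \ref{it:avoid}.
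For \ref{it:miranda}, the Poincar\'e--Miranda theorem gives a common zero of $g_1,\dots,g_n$ for each $n$, and Cantor's intersection theorem does the rest.
Together, \ref{it:avoid} and \ref{it:miranda} give the theorem of \citet{Hurewicz} that a Hilbert cube is not countable-dimensional.

\section{Overview of related work}
\label{sec:related}

\citet{Davies} constructed two different probability measures on a compact metric space that agree on all balls.
In Banach spaces this cannot happen.
After partial results by \citet{HoffmannJorgensen} and others, surveyed by \citet{Christensen}, it was proved by \citet{PreissTiser} that finite Borel measures on a separable Banach space are determined by their values on balls.
An important device in this line of work is to pass from large balls to the cones that are their limits.
We use the same device in Section~\ref{sec:positive}.

The Preiss--Ti\v{s}er theorem does not go through \eqref{eq:problem}, which is a stronger statement and is difficult even in Euclidean space.
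Low-dimensional cases are due to Olej\v{c}ek \citep[see][]{Olejcek}, and the finite-dimensional problem was solved by \citet{JacksonMauldin} and \citet{Zeleny}.
Small balls are essential here: \citet{Keleti} showed that the balls of radius at least $1$ in $\R^n$, $n\ge3$, generate a strictly smaller Dynkin system, and he described its members.

The closest earlier results are those of \citet{KeletiPreiss} and \citet{Riss}.
Keleti and Preiss proved that \eqref{eq:problem} fails in the separable infinite-dimensional Hilbert space.
The strategy of trapping $\Dyn(X)$ inside a Dynkin system of rigidly structured sets goes back to their paper and to that of Keleti.
We follow this strategy but use none of their results, and the Hilbert case is contained in Corollary~\ref{cor:failure}.
Riss proved that every infinite-dimensional space with a basis has an equivalent norm satisfying \eqref{eq:problem}, and that in the reflexive case this norm can be taken arbitrarily close to the given one.
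Theorem~\ref{thm:renorming}\ref{it:dense} removes both the basis and the reflexivity assumptions.

Three auxiliary ingredients also have precedents.
The fact that increasing unions of large balls are half-spaces, under a suitable smoothness assumption, is due to \citet{Vlasov}.
Arguments showing that rotundity or smoothness prevents disjoint balls from accumulating are familiar from the theory of tilings \citep[e.g.][]{DeBernardiVesely}.
The Baire category method for combining properties of norms is that of \citet{FZZ}.
We prove the versions that we need.

\section{Walls and laminations}
\label{sec:laminations}

In this section and the next, the norm of $X$ is assumed to be directionally uniform.

\subsection{Definition and basic properties}

\begin{definition}[Sides, walls and laminations]
A \emph{side} is an open ball, the complement of a closed ball, or an open half-space.
The boundary of a side is a \emph{wall}.
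For a side $U$, we write $U^*\defeq X\setminus\cl{U}$, and we call $U$ and $U^*$ the \emph{sides of} the wall $\partial U$.
Two walls \emph{cross} if each side of one meets each side of the other.
A \emph{lamination} is a family of walls, no two of which cross.
\end{definition}

Sides are open and connected, and $U^{**}=U$.
Two sides $U$ and $V$ are disjoint if and only if $U\subseteq V^*$.
Consequently,
\begin{equation}
\label{eq:tree}
\text{if $\partial U$ and $\partial V$ do not cross and $U^*\cap V^*\neq\varnothing$, then $U$ and $V$ are nested or disjoint.}
\end{equation}
By Zorn's lemma, every lamination is contained in a maximal one.

\begin{lemma}[Contacts and limits of sides]
\label{lem:sides}
\leavevmode
\begin{enumerate}
\item\label{it:contact}
If $U$ and $V$ are disjoint sides of different walls, then $\cl U\cap\cl V$ has at most one point.
\item\label{it:chain}
The union of a non-empty chain of sides is a side, or $X$, or $X\setminus\{c\}$ for some $c$.
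In the last case, the chain contains complements of closed balls of arbitrarily small radius.
\item\label{it:limit}
If the union of a chain of sides is a side $U$, then every wall that crosses $\partial U$ crosses the boundary of some member of the chain.
\item\label{it:forest}
Let $\cS$ be a family of sides, any two of which are nested or disjoint.
For $U\in\cS$, the members of $\cS$ containing $U$ form a chain.
If $\widehat U$ denotes its union, then any two of the sets $\widehat U$ are equal or disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:contact}
Suppose first that $U$ and $V$ are convex.
Then $\cl U\cap\cl V$ is a convex subset of $\partial U\cap\partial V$.
If one of the sides is a ball, then the claim follows from strict convexity.
If both are half-spaces, then their walls are distinct parallel hyperplanes.

Otherwise we may assume that $U^*=B(c,r)$.
Then $V\subseteq U^*$ is a ball $B(c',r')$ with $r'<r$.
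By \eqref{eq:nested}, any $z\in\cl U\cap\cl V$ satisfies
\[
r\le\norm{z-c}\le\norm{z-c'}+\norm{c'-c}\le r'+(r-r').
\]
Equality holds throughout, and strict convexity gives $z-c'=\frac{r'}{r-r'}(c'-c)$.

\ref{it:chain}
Since $X$ is separable, the union is that of a non-decreasing sequence of members of the chain, and we may take all of these to be of the same type.
Nested half-spaces are parallel, so their union is a half-space or $X$.
For balls with unbounded radii, Lemma~\ref{lem:halfspace} gives the same conclusion.
In the remaining cases, \eqref{eq:nested} shows that the centres converge to some $c$ and the radii to some $r\ge0$.
The union is then $B(c,r)$ for a sequence of balls, and $\{x\mid\norm{x-c}>r\}$ for a sequence of complements of closed balls.

\ref{it:limit}
Both sides of the crossing wall meet $U$, so both meet a single member $V$ of the chain.
Both also meet $U^*\subseteq V^*$.

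\ref{it:forest}
Members that contain $U$ meet one another, so they are nested.
If $\widehat U$ meets $\widehat V$, then some member containing $U$ meets some member containing $V$.
The larger of these two members, $T$, contains both $U$ and $V$, and so $\widehat U=\widehat T=\widehat V$.
\end{proof}

\subsection{The cells of a lamination}

\begin{definition}[Gaps and cells]
\label{def:cells}
Let $\cH$ be a non-empty family of pairwise disjoint sides of pairwise different walls.
The set $X\setminus\bigcup_{H\in\cH}\cl H$ is the \emph{gap} with \emph{holes} $H\in\cH$, and the walls $\partial H$ are \emph{its walls}.
A \emph{cell} is either a gap, given together with its holes, or a wall $W$.
In the second case the only wall of the cell is $W$ itself.
\end{definition}

A gap has countably many holes, because $X$ is separable.
Every side $U$ is a gap, with the single hole $U^*$.
A gap may also be nowhere dense, as happens when its holes form a maximal packing by balls.

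For a lamination $\cL$, we write $x\asymp_{\cL}y$ if every side of every wall in $\cL$ contains both or neither of $x$ and $y$.
If the walls of a cell $C$ belong to $\cL$, then $C$ is a union of classes of this equivalence relation.
The next result is a near converse.

\begin{proposition}[Decomposition into cells]
\label{prop:cells}
Let $\cL$ be a maximal lamination.
There is a countable-dimensional set $E$ with the following property.
Each $x\notin E$ lies in a cell $C$, whose walls belong to $\cL$, such that $y\asymp_{\cL}x$ for all $y\in C\setminus E$.
\end{proposition}

\begin{proof}
Let $P$ be the set of points that lie on two different walls of $\cL$.
We claim that $P$ is countable.
Given $p\in P$, there are sides $U\subsetneq V$ of walls of $\cL$ with $p\in\partial U\cap\partial V$.
From a fixed countable dense set, choose
\[
a\in U,\qquad b\in V\cap U^*,\qquad c\in V^*.
\]
Suppose that $p_1\in P$, with sides $U_1\subsetneq V_1$, gives the same triple $(a,b,c)$.
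All four sides contain $a$ and their opposite sides contain $c$, so they form a chain by \eqref{eq:tree}.
Let $U_2$ be the larger of $U$ and $U_1$, and let $V_2$ be the smaller of $V$ and $V_1$.
The point $b$ shows that $U_2\subsetneq V_2$.
Both $p$ and $p_1$ lie in $\cl{U_2}\setminus V_2=\cl{U_2}\cap\cl{V_2^*}$, so $p=p_1$ by Lemma~\ref{lem:sides}\ref{it:contact}.
This proves the claim.

Let $T$ be the set of points that lie on no wall of $\cL$ and belong to arbitrarily small balls bounded by walls of $\cL$.
The traces of such balls on $T$ are relatively clopen and form a base for $T$, so $T$ is zero-dimensional.
Put $E\defeq P\cup T$, and let $x\notin E$.

Suppose that $x$ lies on a wall $W\in\cL$, and take $C\defeq W$.
If $W'\in\cL$ is another wall, then some side of $W$ is contained in a side of $W'$, and so $W\setminus W'$ lies in that side of $W'$.
Hence all points of $W\setminus P$ are equivalent.

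Suppose instead that $x$ lies on no wall of $\cL$.
Let $\cS$ consist of those sides $U$ of walls of $\cL$ for which $x\in U^*$.
By \eqref{eq:tree}, Lemma~\ref{lem:sides}\ref{it:forest} applies to $\cS$.
Each set $\widehat U$ omits $x$, and it is not $X\setminus\{x\}$ because $x\notin T$.
It is therefore a side, by Lemma~\ref{lem:sides}\ref{it:chain}.
By Lemma~\ref{lem:sides}\ref{it:limit} its boundary crosses no wall of $\cL$, and so belongs to $\cL$ by maximality.
Thus $\widehat U\in\cS$.
The distinct sets $\widehat U$ are disjoint, and they have different walls because $\cS$ contains only one side of each wall.
They are the holes of the gap
\[
C\defeq X\setminus\bigcup_{U\in\cS}\cl{\widehat U}=\bigcap_{U\in\cS}U^*,
\]
which is exactly the equivalence class of $x$.
\end{proof}

\section{The Dynkin system of a directionally uniform norm}
\label{sec:negative}

\subsection{Cells with crossing walls}

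A wall separates its two sides.
We first show that, within a suitable compact set, a gap does the same for each of its walls.

\begin{lemma}[Gaps contain separating level sets]
\label{lem:level}
Let $G$ be a gap and let $H_0$ be one of its holes.
Let $Z\subseteq X$ be a compact set, no point of which lies in the closures of two different holes, and let $F\subseteq Z\cap H_0^*$ be compact.
Then there exist a continuous $h\colon Z\to[0,1]$ and a number $t\in(0,1)$ such that
\[
h=0\text{ on }Z\cap\cl{H_0},\qquad h=1\text{ on }F,\qquad\{h=t\}\subseteq G.
\]
\end{lemma}

\begin{proof}
Call a hole other than $H_0$ \emph{small} if it is a ball of radius at most $1$, and \emph{large} otherwise.
Let $Y$ be the closure of the union of the large holes, and put
\[
Z_0\defeq Z\cap\cl{H_0},\qquad Z_1\defeq F\cup(Z\cap Y).
\]
These compact sets are disjoint.
Indeed, $F$ misses $\cl{H_0}$, and $Y$ misses the open set $H_0$.
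A point of $Z\cap\partial H_0$ has a neighbourhood that meets only finitely many large holes, by Lemma~\ref{lem:large}.
It lies in the closure of none of them, by the assumption on $Z$, and so it is not in $Y$.

Let $K_1,K_2,\dots$ be the non-empty sets of the form $Z\cap\cl H$ with $H$ a small hole.
They are compact, pairwise disjoint and disjoint from $Z_0$.
If there are infinitely many, then their diameters tend to $0$ by Lemma~\ref{lem:small}.
The equivalence relation on $Z$ that collapses each $K_j$ to a point is therefore closed in $Z\times Z$, and the quotient is a compact Hausdorff space.
The images of $Z_0$ and $Z_1$ in the quotient are disjoint and compact.
Urysohn's lemma gives a continuous $h\colon Z\to[0,1]$ that is $0$ on $Z_0$, is $1$ on $Z_1$, and is constant on each $K_j$.
Choose $t\in(0,1)$ different from these countably many constants.
Then $\{h=t\}$ misses the closure of every hole.
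\end{proof}

\begin{theorem}[Crossing cells have a large intersection]
\label{thm:crossing}
Let $C$ and $C'$ be cells, and suppose that a wall $W$ of $C$ crosses a wall $W'$ of $C'$.
Then $C\cap C'$ is not countable-dimensional.
\end{theorem}

\begin{proof}
Denote the sides of $W$ by $U^\pm$ and those of $W'$ by $V^\pm$.
If $C$ is a gap, let $U^-$ be the side that is a hole of $C$, and do likewise for $C'$ and $V^-$.
We first construct a Hilbert cube $Q\subseteq X$ with
\begin{equation}
\label{eq:faces}
F_1^\pm\subseteq U^\pm,\qquad F_2^\pm\subseteq V^\pm.
\end{equation}

Choose $p_{\sigma\tau}\in U^\sigma\cap V^\tau$ for each pair of signs $\sigma,\tau$.
Join $p_{\sigma-}$ to $p_{\sigma+}$ by a polygonal path in $U^\sigma$, and join $p_{-\tau}$ to $p_{+\tau}$ by a polygonal path in $V^\tau$.
These four paths define a continuous map from the boundary of $[-1,1]^2$ into a finite-dimensional subspace $X_0$.
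Extend it to a continuous $\varphi\colon[-1,1]^2\to X_0$.
Then $\varphi(\pm1,s)\in U^\pm$ and $\varphi(s,\pm1)\in V^\pm$ for all $s\in[-1,1]$.

Since $X$ is infinite-dimensional, we can inductively choose unit vectors $e_i$ and functionals $e_i^*\in X^*$ such that $e_i^*(e_j)=\delta_{ij}$ and each $e_i^*$ vanishes on $X_0$.
For $\varepsilon>0$, define
\[
\Phi(q)\defeq\varphi(q_1,q_2)+\varepsilon\sum_{i\in\N}2^{-i}q_ie_i,\qquad q\in[-1,1]^{\N}.
\]
This map is continuous, and it is injective because $e_i^*(\Phi(q))=\varepsilon2^{-i}q_i$.
Its image $Q$ is a Hilbert cube, and \eqref{eq:faces} holds when $\varepsilon$ is small, since the sides are open.

Now let $N_1,N_2,\dots$ be zero-dimensional subsets of $X$.
We must find a point of $C\cap C'$ that lies in none of them.
Let $P$ be the set of points that lie in the closures of two different holes of $C$, or of two different holes of $C'$.
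This set is countable by Lemma~\ref{lem:sides}\ref{it:contact}.
By Theorem~\ref{thm:cube}\ref{it:avoid}, there is a $3$-separating function $g_3$ on $Q$ with no zero in $P$.
Similarly, for each $k\in\N$, there is a $(k+3)$-separating function $g_{k+3}$ with no zero in $N_k$.
Put $Z\defeq\{g_3=0\}$.

We claim that there is a $1$-separating function $g_1$ on $Q$ such that
\begin{equation}
\label{eq:g1}
Z\cap\{g_1=0\}\subseteq C.
\end{equation}
If $C=W$, then take $g_1\defeq\dist(\cdot,U^-)-\dist(\cdot,U^+)$.
If $C$ is a gap, then apply Lemma~\ref{lem:level} with $H_0=U^-$ and $F=Z\cap F_1^+$.
Define $g_1$ to be $h-t$ on $Z$, to be $-t$ on $F_1^-$, and to be $1-t$ on $F_1^+$.
These definitions agree where they overlap, and Tietze's theorem extends $g_1$ continuously to $Q$.
This proves the claim.

In the same way, there is a $2$-separating function $g_2$ with $Z\cap\{g_2=0\}\subseteq C'$.
By Theorem~\ref{thm:cube}\ref{it:miranda}, the functions $g_i$ have a common zero.
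This point lies in $Z$, hence in $C\cap C'$, and it lies in no $N_k$.
\end{proof}

\subsection{The structure theorem}

We need two descriptions of the same class of sets.
The first is evidently stable under complements, and the second is suited to disjoint unions.

\begin{lemma}[Characterisation of laminar sets]
\label{lem:laminar}
For $A\subseteq X$, the following are equivalent.
When they hold, we call $A$ \emph{laminar}.
\begin{enumerate}
\item\label{it:saturated}
There are a lamination $\cL$ and a countable-dimensional set $N$ such that, whenever $x,y\notin N$ and $x\asymp_{\cL}y$, the set $A$ contains both or neither of $x$ and $y$.
\item\label{it:union}
There are a family $\cC$ of cells, whose walls together form a lamination, and a countable-dimensional set $N$ such that $A\setminus N=\bigl(\bigcup\cC\bigr)\setminus N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If \ref{it:union} holds, then \ref{it:saturated} holds with the same $N$ and with $\cL$ the family of walls of the cells in $\cC$.
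Conversely, \ref{it:saturated} is preserved when $\cL$ or $N$ is enlarged.
We may thus assume that $\cL$ is maximal and that $N$ contains the set $E$ of Proposition~\ref{prop:cells}.
That proposition assigns to each $x\in A\setminus N$ a cell $C\ni x$ with walls in $\cL$ and with $C\setminus N\subseteq A$.
These cells form the required family $\cC$.
\end{proof}

\begin{theorem}[Structure of $\Dyn(X)$]
\label{thm:structure}
Let $X$ be a separable infinite-dimensional Banach space with a directionally uniform norm.
Then the laminar sets form a Dynkin system that contains the balls.
In particular, every member of $\Dyn(X)$ is laminar.
\end{theorem}

\begin{proof}
An open ball is a cell with a single wall, so it is laminar.
Lemma~\ref{lem:laminar}\ref{it:saturated} shows that $X$ is laminar and that complements of laminar sets are laminar.

Let $A_1,A_2,\dots$ be pairwise disjoint laminar sets, with families $\cC_n$ and sets $N_n$ as in Lemma~\ref{lem:laminar}\ref{it:union}.
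If $C\in\cC_m$ and $C'\in\cC_n$ with $m\neq n$, then
\[
C\cap C'\subseteq(A_m\cap A_n)\cup N_m\cup N_n=N_m\cup N_n.
\]
By Theorem~\ref{thm:crossing}, no wall of $C$ crosses a wall of $C'$.
Hence the walls of the cells in $\cC\defeq\bigcup_n\cC_n$ form a lamination.
The set $N\defeq\bigcup_nN_n$ is countable-dimensional, and $\bigl(\bigcup_nA_n\bigr)\setminus N=\bigl(\bigcup\cC\bigr)\setminus N$.
\end{proof}

\subsection{Borel sets that cannot be generated}

\begin{corollary}[Balls do not generate the Borel sets]
\label{cor:failure}
Let $X$ be as in Theorem~\ref{thm:structure}; for instance, let $X$ be $\ell^p$ or $L^p[0,1]$ with $1<p<\infty$.
\begin{enumerate}
\item\label{it:dichotomy}
If $A\in\Dyn(X)$, then either $A$ is countable-dimensional or $\cl A$ contains a sphere or a closed hyperplane.
\item\label{it:examples}
$\Dyn(X)$ contains no Hilbert cube and no closed subspace of codimension $2$.
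In particular, $\Dyn(X)\neq\Bor(X)$.
\item\label{it:lens}
If $U$ and $V$ are sides of crossing walls, then $U\cap V\notin\Dyn(X)$.
Thus the intersection of two open balls belongs to $\Dyn(X)$ only when the balls are nested or disjoint.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{it:dichotomy}
Take $\cC$ and $N$ as in Lemma~\ref{lem:laminar}\ref{it:union}.
If $\cC$ is empty, then $A\subseteq N$.
Otherwise let $W$ be a wall of some $C\in\cC$, and suppose that there is a point $z\in W\setminus\cl A$.
A sufficiently small ball $B$ centred at $z$ misses $A$, and its boundary crosses $W$.
Then $C\cap B\subseteq N$, which contradicts Theorem~\ref{thm:crossing}.
Hence $W\subseteq\cl A$.

\ref{it:examples}
These sets are closed and contain no wall.
Each of them contains a Hilbert cube, so none is countable-dimensional.

\ref{it:lens}
Suppose that $A\defeq U\cap V$ is laminar.
Take $\cC$ and $N$ as before, and let $\cL$ be the lamination formed by the walls of the cells in $\cC$.
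Each $C\in\cC$ meets the cells $U^*$ and $V^*$ only within $N$.
By Theorem~\ref{thm:crossing}, no wall of $\cL$ crosses $\partial U$ or $\partial V$.

Call the four non-empty sets $U'\cap V'$, with $U'\in\{U,U^*\}$ and $V'\in\{V,V^*\}$, \emph{quadrants}.
Each wall of $\cL$ has a side contained in some $U'$ and a side contained in some $V'$.
These are the same side, since otherwise $\cl{U'}\cup\cl{V'}=X$ and the opposite quadrant would be empty.
So each wall of $\cL$ has a side that lies in a quadrant.

Let $\cS$ be the family of all such sides.
The sides opposite to any two members of $\cS$ contain a common quadrant, so Lemma~\ref{lem:sides}\ref{it:forest} applies to $\cS$ by \eqref{eq:tree}.
Each set $\widehat S$, $S\in\cS$, lies in a quadrant and is therefore a side, by Lemma~\ref{lem:sides}\ref{it:chain}.
The side opposite to $\widehat S$ contains three quadrants.
It follows that distinct sets $\widehat S$ have different walls, and that none of these walls is $\partial U$.
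All points of
\[
G\defeq X\setminus\bigcup_{S\in\cS}\cl{\widehat S}
\]
are equivalent under $\asymp_{\cL}$.

Fix a quadrant $U'\cap V'$, and let $G'$ be the gap whose holes are $(U')^*$ and those $\widehat S$ that lie in $U'$.
Then $G'\subseteq G\cap U'$, and $\partial U$ is a wall of $G'$.
By Theorem~\ref{thm:crossing}, $G'\cap V'$ contains a point outside $N$.
Thus $G\setminus N$ meets every quadrant.
It therefore contains a point of $A$ and an equivalent point outside $A$, which is a contradiction.

Finally, if two open balls are neither nested nor disjoint, then their boundaries cross.
\end{proof}

The first alternative in \ref{it:dichotomy} does occur, since a point is the intersection of a decreasing sequence of balls.

\section{Norms whose balls generate the Borel sets}
\label{sec:positive}

We now drop the assumption that the norm is directionally uniform.
Large balls can then increase to cones with corners, and such cones can form a $\pi$-system.

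\subsection{Corners and classical spaces}

\begin{lemma}[A criterion for generation]
\label{lem:corners}
Let $(f_j)_{j\in\N}$ be a sequence in $X^*$ that generates $\Bor(X)$ as a $\sigma$-algebra.
Suppose that, for each $n$, there are $u\neq0$ and linearly independent $g_0,\dots,g_k\in X^*$, whose span contains $f_1,\dots,f_n$, such that
\begin{equation}
\label{eq:corner}
\lim_{r\to\infty}\bigl(\norm{x+ru}-r\norm{u}\bigr)=\max_{0\le i\le k}g_i(x)\quad\text{for all }x\in X.
\end{equation}
Then $\Dyn(X)=\Bor(X)$.
\end{lemma}

\begin{proof}
Fix $n$ and $a\in X$.
The expression under the limit in \eqref{eq:corner} is non-increasing in $r$.
Hence the balls $B(a-ru,r\norm{u})$ increase, as $r\to\infty$, to
\[
\{x\mid g_i(x)<g_i(a)\text{ for }0\le i\le k\},
\]
and this set belongs to $\Dyn(X)$.
By linear independence, $(g_i(a))_i$ ranges over all of $\R^{k+1}$, so these sets form a $\pi$-system.
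Dynkin's lemma gives
\[
\sigma(f_1,\dots,f_n)\subseteq\sigma(g_0,\dots,g_k)\subseteq\Dyn(X).
\]
The union over $n$ of the $\sigma$-algebras on the left is a $\pi$-system that generates $\Bor(X)$, and we apply Dynkin's lemma once more.
\end{proof}

A suitable sequence $(f_j)$ always exists.
Since $X$ is separable, there is a sequence with $\norm{x}=\sup_jf_j(x)$ for all $x$, and the $\sigma$-algebra that it generates contains every ball.

The first two cases below are immediate from the classical passage to cones, and we claim no novelty for them.

\begin{proposition}[Three classical spaces]
\label{prop:classical}
We have $\Dyn(X)=\Bor(X)$ when $X$, with its usual norm, is
\begin{enumerate}
\item $c_0$;
\item $C(K)$ for a compact metric space $K$; or
\item $\ell^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)
Apply Lemma~\ref{lem:corners} to the coordinate functionals, with $u$ the sum of the first $n$ unit vectors.

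(b)
For $a\in C(K)$, the balls $B(a+r\mathbf{1},r)$ increase to $\{x\mid x>a\text{ on }K\}$.
These sets form a $\pi$-system, because $C(K)$ is a lattice.
The set $\{x\mid x(t)>s\}$ is the union of those among them for which $a(t)>s$ and $a$ lies in a fixed countable dense set.
So they generate a $\sigma$-algebra in which all evaluations are measurable, and this is $\Bor(X)$.

(c)
Write $X=\R\oplus_1Y$, where $Y$ is again isometric to $\ell^1$, and fix $b\in Y$.
For $\alpha,\beta\in\R$, the set
\[
\bigl\{(t,y)\bigm|\norm{y-b}+t<\alpha\text{ and }\norm{y-b}-t<\beta\bigr\}
\]
is empty if $\alpha+\beta\le0$.
Otherwise it is the ball with centre $(\frac{\alpha-\beta}{2},b)$ and radius $\frac{\alpha+\beta}{2}$.
These sets form a $\pi$-system, and the functions $t$ and $\norm{y-b}$ are measurable in the $\sigma$-algebra that they generate.
Hence $\Dyn(X)$ contains $I\times Y$ and $I\times B(b,r)$ for every Borel set $I\subseteq\R$.

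For fixed $I$, the family $\{A\subseteq Y\mid I\times A\in\Dyn(X)\}$ is therefore a Dynkin system containing the balls of $Y$, and so it contains $\Dyn(Y)$.
By induction on $n$, every cylinder $\{x\mid x_1\in I_1,\dots,x_n\in I_n\}$ with Borel sets $I_i$ belongs to $\Dyn(\ell^1)$.
These cylinders form a $\pi$-system that generates the Borel sets.
\end{proof}

\subsection{The isomorphic problem}

Let $\mathcal P$ be the set of equivalent norms on $X$, equipped with the complete metric
\[
\rho(p,q)\defeq\sup_{x\neq0}\,\abs{\log p(x)-\log q(x)}.
\]

\begin{theorem}[Generation is dense but not generic]
\label{thm:renorming}
Let $X$ be any separable infinite-dimensional Banach space, and let $\mathcal G$ be the set of $p\in\mathcal P$ for which $\Dyn(X,p)=\Bor(X)$.
Then
\begin{enumerate}
\item\label{it:dense}
$\mathcal G$ is dense in $\mathcal P$; and
\item\label{it:meagre}
$\mathcal G$ is meagre in $\mathcal P$.
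\end{enumerate}
In particular, every equivalent norm can be approximated both by norms that satisfy \eqref{eq:problem} and by norms that do not.
\end{theorem}

\begin{proof}
\ref{it:dense}
Let $\norm{\cdot}$ be any equivalent norm, let $0<\eta<\frac12$, and let $(f_j)$ generate $\Bor(X)$.
By a theorem of \citet{Day}, every infinite-dimensional Banach space has an infinite Auerbach system.
That is, there are $e_n\in X$ and $\phi_n\in X^*$ with
\[
\norm{e_n}=\norm{\phi_n}=1,\qquad\phi_m(e_n)=\delta_{mn}.
\]
Let $E_n\defeq\spn\{\phi_n,f_1,\dots,f_n\}$.
Choose a basis $h_{n,1},\dots,h_{n,k_n}$ of $\{h\in E_n\mid h(e_n)=0\}$ consisting of unit vectors, and put $h_{n,0}\defeq0$.
The functionals
\[
g_{n,i}\defeq\phi_n+\eta h_{n,i},\qquad0\le i\le k_n,
\]
form a basis of $E_n$.
Define
\begin{equation}
\label{eq:newnorm}
p(x)\defeq\max\Bigl\{(1-\eta)\norm{x},\ \sup_{n,i}\,\abs{g_{n,i}(x)}\Bigr\}.
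\end{equation}
Then $p$ is a norm with $(1-\eta)\norm{x}\le p(x)\le(1+\eta)\norm{x}$, and $p(e_n)=1$ for each $n$.

Fix $n$ and $x$, and let $r>0$.
We have $g_{n,i}(x+re_n)=r+g_{n,i}(x)$.
Every other term in the formula \eqref{eq:newnorm} for $p(x+re_n)$ is at most $(1-\eta)r+2\norm{x}$, because $\abs{g_{m,i}(e_n)}\le\eta<1-\eta$ for $m\neq n$.
Hence
\[
p(x+re_n)-r=\max_ig_{n,i}(x)\quad\text{for all large }r.
\]
Lemma~\ref{lem:corners} shows that $p\in\mathcal G$, and $\eta$ was arbitrarily small.

\ref{it:meagre}
By Lemma~\ref{lem:generic}, the directionally uniform norms form a residual subset of $\mathcal P$.
By Corollary~\ref{cor:failure}, none of them belongs to $\mathcal G$.
\end{proof}

\begin{example}[Rotundity alone does not force failure]
\label{eg:convex}
Let $X$ be a Hilbert space.
Carry out the construction \eqref{eq:newnorm} with an orthonormal sequence $(e_n)$ and $\phi_n=\langle e_n,\cdot\rangle$, and put $q(x)^2\defeq p(x)^2+\eta\norm{x}^2$.
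The norm $q$ is uniformly convex, and
\[
\lim_{r\to\infty}\bigl(q(x+re_n)-rq(e_n)\bigr)
=\frac{1}{\sqrt{1+\eta}}\max_i\bigl((1+\eta)\phi_n+\eta h_{n,i}\bigr)(x).
\]
The functionals on the right form a basis of $E_n$, so $\Dyn(X,q)=\Bor(X)$ by Lemma~\ref{lem:corners}.
Thus hypothesis (S) cannot be omitted from Corollary~\ref{cor:failure}, even for uniformly convex norms arbitrarily close to a Hilbert norm.
\end{example}

\section{Closing remarks}
\label{sec:closing}

In infinite dimension, whether the balls generate the Borel sets depends on the fine shape of the unit sphere and not on the isomorphism class of the space.
Arbitrarily small corners can make every Borel set available (Theorem~\ref{thm:renorming}).
When the norm is directionally uniform, even the intersection of two overlapping, non-nested balls is out of reach (Corollary~\ref{cor:failure}).
In such spaces, which include $L^p$ for $1<p<\infty$, the Preiss--Ti\v{s}er theorem cannot be obtained from Dynkin's lemma alone.

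Three questions remain.
First, we do not know whether \eqref{eq:problem} holds in $L^1[0,1]$.
That space has no one-dimensional $\ell^1$-summand, so the proof for $\ell^1$ does not apply, and its norm has neither property (R) nor property (S).
Second, we do not know whether (S) alone makes \eqref{eq:problem} fail.
Without strict convexity, two non-crossing walls can share a large set, and the decomposition of Proposition~\ref{prop:cells} would have to be replaced.
Third, Theorem~\ref{thm:structure} is silent about countable-dimensional sets, and it would be interesting to know which of them belong to $\Dyn(X)$.

\appendix

\section{Technical supporting results}
\label{sec:technical}

\subsection{Nested and disjoint families of balls}

\begin{lemma}[Limits of large balls]
\label{lem:halfspace}
Assume \textup{(S)}.
If the balls $B(c_n,r_n)$ increase and $r_n\to\infty$, then their union $U$ is an open half-space or $X$.
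\end{lemma}

\begin{proof}
Suppose that $U\neq X$.
Since $U$ is open and convex, there is $g\in X^*$ with $\norm{g}=1$ and $a\defeq\inf_Ug>-\infty$.
Then $U\subseteq\{g>a\}$, and $g(c_n)-r_n\ge a$ for all $n$.

Let $g(x)>a$.
Choose $y\in U$ with $\delta\defeq g(y)-a<\frac12(g(x)-a)$, and put $v\defeq x-y$, so that $g(v)>\delta$.
For large $n$, the vector $w_n\defeq c_n-y$ satisfies
\[
r_n-\delta\le g(w_n)\le\norm{w_n}<r_n.
\]
Applying (S) with $u=w_n/\norm{w_n}$ and $t=1/\norm{w_n}$ gives
\begin{align*}
\norm{c_n-x}=\norm{w_n-v}
&\le2\norm{w_n}-\norm{w_n+v}+o(1)\\
&\le2r_n-g(w_n)-g(v)+o(1)\\
&\le r_n+\delta-g(v)+o(1).
\end{align*}
This is less than $r_n$ for large $n$, so $x\in U$.
\end{proof}

\begin{lemma}[Small holes have shrinking traces]
\label{lem:small}
Assume \textup{(R)}.
Let $H_j=B(c_j,r_j)$, $j\in\N$, be pairwise disjoint balls with $r_j\le1$, and let $Z$ be compact.
Then $\diam(Z\cap\cl{H_j})\to0$.
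\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $x_j,y_j\in Z\cap\cl{H_j}$ with $x_j\to x$, $y_j\to y\neq x$ and $r_j\to r>0$.
Put $m\defeq\frac12(x+y)$ and $v\defeq\frac12(x-y)$.
There is a sequence $s_j\to r$ such that $\norm{m-c_j\pm v}\le s_j$.
For large $j$ we have $s_j\le2r$, and convexity gives
\[
\Bigl\lVert\frac{m-c_j}{s_j}\pm\frac{v}{2r}\Bigr\rVert\le1.
\]
By (R), $\norm{m-c_j}\le s_j\,\theta(v/2r)$, which is less than $r_j$ for large $j$.
So $m$ lies in infinitely many of the disjoint balls $H_j$, which is impossible.
\end{proof}

\begin{lemma}[Large holes do not accumulate at a wall]
\label{lem:large}
Assume \textup{(S)}.
Let $H_0$ be a side and let $z\in\partial H_0$.
Let $\cH$ be a family of pairwise disjoint sides, each disjoint from $H_0$, none of which is a ball of radius at most $1$.
Then some neighbourhood of $z$ meets only finitely many members of $\cH$.
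\end{lemma}

\begin{proof}
At most one member of $\cH$ is the complement of a closed ball.
Each of the others is a union of open balls of radius $1$.
If the claim fails, then there are pairwise disjoint balls $B(c_j,1)$, all disjoint from $H_0$, with $\limsup_j\norm{c_j-z}\le1$.

There is an open convex set $K\subseteq H_0$ with $z\in\cl K$.
Indeed, if $H_0$ is convex we take $K=H_0$, and otherwise we take the half-space beyond a hyperplane that supports $H_0^*$ at $z$.
Fix $v\in X$ and $\delta>0$ with $B(z-v,\delta)\subseteq K$.
By the Hahn--Banach theorem, there are $g_j\in X^*$ with $\norm{g_j}=1$ and $\sup_Kg_j\le g_j(c_j)-1$.
Writing $w_j\defeq c_j-z$, we obtain
\[
g_j(w_j)\ge1,\qquad g_j(v)\ge\delta+1-g_j(w_j).
\]
Hence $\norm{w_j}\to1$, $g_j(w_j)\to1$ and $\liminf_jg_j(v)\ge\delta$.

By (S), there is $t>0$ such that $\norm{u+tv}+\norm{u-tv}\le2+\frac12\delta t$ for all unit vectors $u$.
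Therefore
\[
\limsup_{j\to\infty}\norm{w_j-tv}
\le2+\tfrac12\delta t-\liminf_{j\to\infty}g_j(w_j+tv)
\le1-\tfrac12\delta t.
\]
So $z+tv\in B(c_j,1)$ for all large $j$, which contradicts disjointness.
\end{proof}

\subsection{Generic norms}

\begin{lemma}[The generic norm is directionally uniform]
\label{lem:generic}
The directionally uniform norms form a residual subset of $\mathcal P$.
\end{lemma}

\begin{proof}
Fix a reference norm $\norm{\cdot}$, a sequence $(f_j)$ in $X^*$ that separates points, and a dense sequence $(x_j)$ in $X$.
For any norm $p$, put
\[
\Delta_p(u,v)\defeq p(u+v)^2+p(u-v)^2-2p(u)^2\ge0,
\]
and let $p^*$ denote the dual norm.
For $j,m\in\N$, define
\begin{align*}
O_{j,m}&\defeq\Bigl\{p\in\mathcal P\Bigm|\inf\bigl\{\Delta_p(u,v)\bigm|\norm{u},\norm{v}\le m,\ \abs{f_j(v)}\ge\tfrac1m\bigr\}>0\Bigr\},\\
O^*_{j,m}&\defeq\Bigl\{p\in\mathcal P\Bigm|\inf\bigl\{\Delta_{p^*}(g,h)\bigm|\norm{g},\norm{h}\le m,\ \abs{h(x_j)}\ge\tfrac1m\bigr\}>0\Bigr\},
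\end{align*}
where $\inf\varnothing=+\infty$.
These sets are open, because convergence in $\mathcal P$ implies uniform convergence of the norms, and of the dual norms, on bounded sets.

They are also dense.
Adding $\eta f_j^2$ to $p^2$ increases $\Delta_p(u,v)$ by $2\eta f_j(v)^2$, and so gives a norm in $O_{j,m}$ that is close to $p$ for small $\eta>0$.
Likewise, $g\mapsto(p^*(g)^2+\eta g(x_j)^2)^{1/2}$ is a weak$^*$ lower semicontinuous equivalent norm on $X^*$.
It is therefore dual to a norm on $X$, which lies in $O^*_{j,m}$ and is close to $p$ for small $\eta$.
It remains to show that a norm $p$ belonging to all of these sets satisfies (R) and (S).

Let $v\neq0$.
Choose $j$ with $f_j(v)\neq0$, and then $m$ so large that $\abs{f_j(v)}\ge\frac1m$, $\norm{v}\le m$, and $\norm{u}\le m$ whenever $p(u)\le1$.
If $p(u\pm v)\le1$, then $p(u)\le1$ and $2-2p(u)^2\ge\Delta_p(u,v)$.
Since $p\in O_{j,m}$, the right-hand side has a positive lower bound independent of $u$.
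This is (R).

Now let $v=x_j$, let $p(u)=1$, and let $t>0$ with $2tp(v)\le1$.
Choose $g_\pm\in X^*$ with $p^*(g_\pm)=1$ and $g_\pm(u\pm tv)=p(u\pm tv)$.
Put $g\defeq\frac12(g_++g_-)$ and $h\defeq\frac12(g_+-g_-)$.
Then $p^*(g)\ge g(u)\ge1-2tp(v)$, and so
\[
\Delta_{p^*}(g,h)=2-2p^*(g)^2\le8tp(v).
\]
Since $p\in O^*_{j,m}$ for every $m$, it follows that $h(v)\to0$ as $t\searrow0$, uniformly in $u$.
Moreover,
\[
p(u+tv)+p(u-tv)-2=2g(u)-2+2th(v)\le2th(v).
\]
This proves (S) for $v=x_j$.
After division by $t$, the left-hand side is a $2$-Lipschitz function of $v$ with respect to $p$, so (S) extends to all $v\in X$.
\end{proof}

\end{document}
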